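\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact stable quasipatterns of arbitrarily high order in a parametrically forced system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the parametrically forced equation of Rucklidge and Silber has exact quasipattern solutions that are nonlinearly stable on the whole plane. A single forcing frequency close to $1:2$ resonance gives such patterns with any number $q\ge4$ of primary standing waves. The rotational symmetry can be made exact when the order $2q$ is a power of two, or twice or four times an odd prime. This includes the orders 12, 14 and 20 that had been seen numerically in periodic domains. Despite the small divisors, the patterns exist and are stable for every forcing amplitude in an interval above onset.
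\end{abstract}

\maketitle

\section{Introduction}

A vertically vibrated layer of fluid can form standing waves that have long-range orientational order but no spatial period. These \emph{quasipatterns} have been observed with one forcing frequency~\cite{CAL} and with two~\cite{EF}. The usual explanation with one frequency is that a $1:2$ resonance makes each wave saturate itself much more strongly than it suppresses the others, so that many waves can coexist~\cite{NP,ZV}.

Rucklidge and Silber tested this idea in a model partial differential equation (PDE). They found stable 12-fold and 14-fold patterns numerically~\cite{RS07}, and later a 20-fold one~\cite{RS09}. These patterns are approximate, since the domains were periodic. In a true quasipattern the wavevectors are dense in the plane, and weakly nonlinear theory meets small divisors~\cite{RR}.

Formal series give solutions up to a very small error for the Swift--Hohenberg equation~\cite{IR10}, and have also been studied for a forced fluid film~\cite{AI}. Exact steady quasipatterns have been constructed by Nash--Moser methods, which exclude some parameter values, for the Swift--Hohenberg equation~\cite{BIS,IR22} and for convection~\cite{BI}. Solutions that are quasiperiodic in space and evolve freely in time are constructed in~\cite{MRRZ}. None of these works proves that an exact quasipattern is stable. Stability has been analysed within amplitude equations~\cite{MNT,ER}.

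Here we prove both existence and nonlinear stability, at arbitrarily high order, for the PDE of~\cite{RS07}:
\begin{equation}\label{pde}
A_t=(\mu+i\omega)A+(\alpha+i\beta)\nabla^2A+(\gamma+i\delta)\nabla^4A
+Q_1A^2+Q_2|A|^2+C|A|^2A+i\Re(A)f(t).
\end{equation}
The field $A(x,t)$, $x\in\R^2$, and the coefficients $Q_1,Q_2,C$ are complex, and the other coefficients are real. The forcing is $f=Ff_0(t)$, with $f_0$ real, smooth and $2\pi$-periodic. We assume that the equation is parabolic: either $\gamma<0$, or $\gamma=\delta=0<\alpha$.

\section{Pattern selection}\label{sec:sel}

Let $s$ denote the squared wavenumber. The damping is $\ell(s)=-\mu+\alpha s-\gamma s^2$ and the frequency is $\Omega(s)=\omega-\beta s+\delta s^2$. For $u=(\Re A,\Im A)$, equation~(\ref{pde}) reads
\[
\cF(u):=\cL_0(-\nabla^2)u-N(u)=0,\qquad
\cL_0(s)=\partial_t-\begin{pmatrix}-\ell&-\Omega\\ \Omega+f&-\ell\end{pmatrix}.
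\]
Here $N(u)=N_2(u,u)+N_3(u,u,u)$, with $N_2,N_3$ symmetric and multilinear. We suppose that the first instability is subharmonic:
\begin{itemize}
\item[(H)] At $F=F_c$, the Floquet multipliers of $\cL_0(s)u=0$, $s\ge0$, lie in the open unit disc, except for a simple multiplier $-1$ at one positive value of $s$, which we scale to $1$. Writing this multiplier as $-e^{-2\pi h(s,F)}$, we have $h_{ss}>0$ and $h_F<0$ at $(1,F_c)$.
\end{itemize}
Let $\cX=L^2(\R/4\pi\Z;\mathbb C^2)$, with the time average $\langle\cdot,\cdot\rangle$ as inner product. It splits into the $2\pi$-periodic functions $\cX_+$ and the $2\pi$-antiperiodic functions $\cX_-$. Near $(1,F_c)$, $h$ is a simple eigenvalue of $\cL_0(s)$ on $\cX$. Its right and left eigenfunctions $e(s),e^*(s)\in\cX_-$ are taken real, with $\langle e^*,e\rangle=1$.

A critical wave $\psi(x)e(t)$ drives damped modes in $\cX_+$. Eliminating them gives the cubic term $-\psi\,\Gamma(-\nabla^2)[\psi^2]$, where, with $e=e(1)$, $e^*=e^*(1)$ and $F=F_c$,
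\[
\Gamma(s)=-\big\langle e^*,\,2N_2\big(e,\cL_0(s)^{-1}N_2(e,e)\big)+N_3(e,e,e)\big\rangle .
\]
Take $q\ge4$ unit vectors $k_j$ at angles $\theta_j$, distinct modulo $\pi$, and put $\psi=\sum_jz_je^{ik_j\cdot x}+\mathrm{c.c.}$ The amplitude equations are
\begin{equation}\label{amp}
\dot z_j=-hz_j-\sum_lG_{jl}|z_l|^2z_j+\cdots,
\end{equation}
where $G_{jj}=b(0)/2$, $G_{jl}=b(\theta_j-\theta_l)$ for $j\ne l$, and
\[
b(\theta)=2\Gamma(0)+2\Gamma(2+2\cos\theta)+2\Gamma(2-2\cos\theta).
\]
The cross-coupling function of~\cite{RS07} is $B_\theta=2b(\theta)/b(0)$.

Let $\LL$ be the group generated by the $k_j$. The order $n(k)$ of $k\in\LL$ is the least number of vectors $\pm k_j$ with sum $k$. We call the directions \emph{admissible} if $|k|\gtrsim n(k)^{-\tau}$ for some $\tau>0$ and all $k\ne0$ in $\LL$, if the $\pm k_j$ are the only unit vectors in $\LL$, and if one of the following holds:
\begin{itemize}
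\item[(I)] the $k_j$ are independent over $\Z$;
\item[(S)] the $\pm k_j$ are equally spaced, and $2q=2p$ or $4p$ with $p$ an odd prime.
\end{itemize}
Almost every set of directions is admissible of type (I). Indeed, $(\cos\theta_j)$ is Diophantine almost everywhere, and each further unit vector imposes a nontrivial analytic equation on the angles.

For equally spaced directions, $\LL=\Z[e^{i\pi/q}]$. The Diophantine bound follows by taking the field norm, and Kronecker's theorem shows that every unit vector in $\LL$ is a root of unity. Such directions are therefore admissible of type (I) when $q$ is a power of two, and admissible in case (S).

In case (S) we choose signs so that the $k_j$ form one regular $p$-gon, or two at right angles, with $k_1$ in the first. The polygons generate all the integer relations. Let $Z_1,Z_2$ be the products of the $z_j$ over them. Only terms of odd degree occur in~(\ref{amp}), so the phases first interact at degree $2p-1$. In the equation for $z_1$ these terms are
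\begin{equation}\label{lock}
(m_1\bar Z_1+m_2Z_2+m_3\bar Z_2)\,\bar Z_1/\bar z_1,
\end{equation}
with real coefficients, and $m_2=m_3=0$ if there is one polygon. Set $m_0=p(2m_1+m_2+m_3)$, evaluated at onset. Our selection criteria are:
\begin{itemize}
\item[(C1)] $G$ is positive definite, and $\sum_lG_{jl}r_l^2=1$ for all $j$ has a solution with all $r_l>0$;
\item[(C2)] $\bar b(\theta):=\sum_jb(\theta-\theta_j)r_j^2>1$ for every $\theta$;
\item[(C3)] in case (S), $m_0>0$.
\end{itemize}
They say that the amplitudes are stable, that waves in other directions decay, and that the phases lock. Conditions of this kind are familiar from amplitude equations~\cite{NP,MNT}. We show that they suffice for the PDE, and that they can be met.

\section{Results}

\begin{theorem}\label{T1}
Assume (H) and (C1)--(C3) for an admissible set of directions. For every $F>F_c$ sufficiently close to $F_c$, equation~(\ref{pde}) has a smooth solution, $4\pi$-periodic in time,
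\[
U=\sum_{k\in\LL}U_k(t)e^{ik\cdot x}=2\eps\,e(t)\sum_jr_j\cos(k_j\cdot x)+O(\eps^2).
\]
Here $\eps^2\asymp F-F_c$, the $k_j$ and $\LL$ are dilated by a factor $1+O(\eps)$, and $U_k$ decays exponentially in $n(k)$. If the directions are equally spaced, $U$ is invariant under rotation through $\pi/q$.

The solution is nonlinearly stable. If $v_0$ is small enough in $L^1\cap L^\infty(\R^2)$, the solution $u$ with $u(\cdot,0)=U(\cdot,0)+v_0$ exists for all $t\ge0$ and satisfies
\[
\sup_{t\ge0}\|u-U\|_{L^\infty(\R^2)}\le K_F\|v_0\|_{L^1\cap L^\infty},\qquad
\lim_{t\to\infty}\|u-U\|_{L^\infty(\R^2)}=0 .
\]
\end{theorem}

The group $\LL$ has rank at least four, so $U$ is not spatially periodic.

\begin{theorem}\label{T2}
Let $f=F\cos t$ and $q\ge4$. There is a nonempty open set of coefficients in~(\ref{pde}) for which the hypotheses of Theorem~\ref{T1} hold
\begin{itemize}
\item[(a)] for almost every set of $q$ directions near the equally spaced one;
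\item[(b)] for the equally spaced directions themselves, if $2q$ is a power of two, or twice or four times an odd prime.
\end{itemize}
\end{theorem}

Part (b) gives stable quasipatterns with exact symmetry of order $8,10,12,14,16,20,22,26,28,32,\dots$

Sections~\ref{sec:app}--\ref{sec:non} prove Theorem~\ref{T1}, and Sections~\ref{sec:res} and~\ref{sec:lock} prove Theorem~\ref{T2}. We borrow three ideas. Iterating from a high-order approximation follows~\cite{BIS}. Factoring the linearised operator through its translation modes is a device from KAM theory~\cite{Moser}. Splitting a perturbation into a phase modulation and a remainder comes from the theory of periodic patterns~\cite{Sch,JNRZ}. Since~(\ref{pde}) has no variational structure, we must also construct the adjoint translation modes.

\subsection{Approximate quasipatterns}\label{sec:app}

Let $\kappa>0$ be a small constant, fixed below. Dilate the wavevectors so that $|k_j|^2=s_\eps:=1+\kappa\eps$, and write $k_{-j}=-k_j$. This puts each wave on the stable side of the zigzag instability. Define $F(\eps)$ by $h(s_\eps,F)=-\eps^2$. Then $F-F_c\asymp\eps^2$, and every $F$ just above $F_c$ is attained.

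Fix a large integer $n_*\ge2q+4$ and project the PDE on the modes with $n(k)\le n_*$. By admissibility, the kernel at $\eps=0$ consists of the $2q$ primary modes. Lyapunov--Schmidt reduction gives an analytic function $\mathcal U(z,\eps)$ with
\[
\cF(\mathcal U)=-e(s_\eps)\sum_j\big(\mathcal G_j(z,\eps)e^{ik_j\cdot x}+\mathrm{c.c.}\big)
\]
in the projected problem. The $\mathcal G_j$ are the right-hand sides of~(\ref{amp}), with coefficients depending analytically on $\eps$; this defines the coefficients in~(\ref{lock}). They are odd in $z$ by the time shift $t\to t+2\pi$, and have real coefficients by the reflection $x\to-x$.

By (C1), $\mathcal G=0$ has a locally unique real solution $z_j=\eps r_j(\eps)$ with $r_j(0)=r_j$. The resulting $\tilde U$ is even in $x$, and is rotation invariant if the directions are equally spaced. It satisfies
\[
\tilde U=\eps U_1+\eps^2U_2+O(\eps^3),\qquad \cF(\tilde U)=O(\eps^{n_*+1}),
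\]
with $U_1$ valued in $\cX_-$ and $U_2$ in $\cX_+$. The residual bound holds because the coefficient of $e^{ik\cdot x}$ in $\tilde U$ is $O(\eps^{n(k)})$.

Put $W^0_j=-2e(s_\eps)\sin(k_j\cdot x)$ and $V_j^0=-e^*(s_\eps)\sin(k_j\cdot x)$. Let $\tilde W_j=\partial\mathcal U/\partial\Im z_j$, which has critical part $W_j^0$. Let $\tilde V_j$ have critical part $V^0_j$ and solve the non-critical part of the projected adjoint linearised equation. Both are odd in $x$. The differences $\tilde W-W^0$ and $\tilde V-V^0$ are $O(\eps)$, with $\cX_-$ components $O(\eps^2)$, and their coefficients at $k$ are $O(\eps^{n(k)-1})$. Regarding $\tilde W,\tilde V$ as linear maps on $\R^q$, we have
\begin{equation}\label{WV}
D\cF(\tilde U)\tilde W=W^0\fm+O(\eps^{n_*}),\qquad
D\cF(\tilde U)^*\tilde V=V^0\fm^T+O(\eps^{n_*}),\qquad
\fm=-\frac{\partial\Im\mathcal G}{\partial\Im z}.
\end{equation}

Let $\cN=\R^q$ in case (I). In case (S), let $\cN$ consist of the vectors with zero sum over each polygon. Write $\Pi$ for the orthogonal projection on $\cN^\perp$. For $\phi\in\cN$, the rule $e^{ik_j\cdot x}\mapsto i\phi_je^{ik_j\cdot x}/(\eps r_j(\eps))$ extends to a derivation $\partial_\phi$, which generates a symmetry of the PDE on quasiperiodic functions. Hence $\tilde W\phi=\partial_\phi\tilde U$ and $\fm\cN=0$.

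In case (S), the rotation through $\pi/q$ commutes with $\fm$ and has simple eigenvalues on $\R^q$, so $\fm$ preserves the invariant subspace $\cN^\perp$. Together with a reflection, it forces $\fm$ to be scalar on this space of dimension one or two. Differentiating $\mathcal G_1/z_1$ with respect to a common phase on the first polygon, and using~(\ref{lock}), gives
\[
\fm=m\Pi,\qquad m=(\eps r_1)^{2p-2}\big(m_0+O(\eps)\big)>0 .
\]
In particular $m=O(\eps^4)$. In case (I) we set $m=0$.

\subsection{The linearised problem}

For $1\le\rho\le2$, define
\[
|U|_\rho=\sum_ke^{\rho n(k)}\|U_k\|_\cX,\qquad
\|U\|_\rho=\sum_k(1+n(k))^{\tau+5}e^{\rho n(k)}\|U_k\|_{H^1}.
\]
Let $U$ be real and even in $x$. Let $V$ be real and odd, with $V=\tilde V$ on $\cN^\perp$. Define $W\phi=\partial_\phi U$ on $\cN$ and $W=\tilde W$ on $\cN^\perp$, and put $\cL=D\cF(U)$. Let $\chi$ be the sharp Fourier cut-off to wavevectors $|\sigma|\le\sigma_0$, where $\sigma_0^2=\kappa^{1/2}\eps$. Fix a constant $\lambda_*\ge1$ exceeding the growth rate in the $L^2$ energy estimate for $\cL v=0$.

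\begin{lemma}\label{L}
Let $\kappa$ and then $\eps$ be small. Suppose that $\lambda\ne0$, $0\le\Re\lambda\le\lambda_*$, $|\Im\lambda|\le\frac14$, and
\begin{equation}\label{hyp}
\|U-\tilde U\|_\rho+\|V-\tilde V\|_\rho\le\eps^{2q+4},\qquad
|\cL W(1-\Pi)|_\rho+|\cL^*V(1-\Pi)|_\rho\le\eps|\lambda| .
\end{equation}
Then $\lambda+\cL$ is invertible, both on $L^2(\R^2;\cX)$ and on the space with norm $|\cdot|_\rho$. In either norm, $(\lambda+\cL)^{-1}g=W\phi+w$, with $\phi=\chi\phi$ independent of $t$ and
\begin{equation}\label{res}
\|\Lambda\phi\|+\|w\|\lesssim\eps^{-2q}\big(\|\Lambda^{-1}\chi\langle V,g\rangle\|+\|g\|\big),\qquad
\Lambda=(|\lambda|-\nabla^2+\Pi)^{1/2}.
\end{equation}
If $g$ is even, then $\phi$ is odd. The same estimate holds for $\cL^*$, with $V$ and $W$ exchanged.
\end{lemma}

\noindent\emph{Proof.} We measure an operator $\sum_ke^{ik\cdot x}S_k(-i\nabla)$ by $\sum_ke^{\rho n(k)}\sup_\xi\|S_k(\xi)\|$. This norm is submultiplicative, is preserved by taking adjoints, and bounds the operator on both spaces. All error terms are measured in it, uniformly in $\lambda$, $\rho$, $U$ and $V$.

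\emph{Step 1: coordinates.} Let $P$ be the Fourier multiplier that projects on $e(|\xi|^2)$ in a fixed thin annulus around $|\xi|=1$, and vanishes elsewhere. By (H) and parabolicity, $R=(\lambda+\cL_0)^{-1}(1-P)$ is uniformly bounded.

The part $Pv$ has scalar amplitude $c(\xi)=\langle e^*(|\xi|^2),\hat v(\xi)\rangle$. Near the primary wavevectors write $c_{\pm j}(\sigma)=c(k_{\pm j}+\sigma)=y_j\pm i\phi_j$. The \emph{slow} variables are the $\phi_j$ with $|\sigma|\le\sigma_0$. All other variables are \emph{fast}. Define
\[
E_0\phi=\sum_{j,\pm}\pm i\,e(-\nabla^2)\big[e^{\pm ik_j\cdot x}\chi\phi_j\big],
\]
and define $E_0'$ in the same way with $e^*/2$ in place of $e$. Then $\Theta=1-E_0E_0'^*$ projects on the fast variables. Put
\[
E_1=(W-W^0)\chi,\qquad E_1'=(V-V^0)\chi,\qquad E=E_0+E_1,\qquad E'=E_0'+E_1'.
\]
The symbols of $E$ and $E'$ at $\sigma=0$ are $W$ and $V$.

Since $E_1,E_1'=O(\eps)$, the maps $(\phi,w)\mapsto E\phi+w$, with $w$ fast, and $g\mapsto(E'^*g,\Theta g)$ are isomorphisms. It therefore suffices to invert
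\begin{equation}\label{block}
\begin{pmatrix}E'^*(\lambda+\cL)E&E'^*(\lambda+\cL)\Theta\\
\Theta(\lambda+\cL)E&\Theta(\lambda+\cL)\Theta\end{pmatrix}.
\end{equation}
With $\zeta_j=2k_j\cdot\sigma$, we give the variables the following squared weights:
\[
\begin{array}{ll}
|\lambda|+\operatorname{diag}(\zeta_j^2)+\eps|\sigma|^2+\fm&\quad\text{for slow }\phi,\\
|\lambda|+\eps^2+\zeta_j^2&\quad\text{for $y_j$ with }|\sigma|\le\sigma_0,\\
|\lambda|+\eps^2+(|\xi|^2-1)^2&\quad\text{for the remaining }c(\xi),\\
1&\quad\text{on the range of }1-P.
\end{array}
\]
The second and third weights are comparable at $\xi=k_{\pm j}+\sigma$, $|\sigma|\le\sigma_0$. The \emph{relative size} of an entry is its size after dividing by the weights on both sides.

\emph{Step 2: a positive model.} Let $d(s)=h(s,F)+\eps^2$, so that $d(s_\eps)=0$. We define a Hermitian operator $H$ on the amplitudes $c$. Outside the discs $|\xi-k_{\pm j}|\le\eps^{1/5}$, it multiplies by $d(|\xi|^2)+\eps^2(\bar b(\arg\xi)-1)$. Inside them,
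\[
(Hc)_{\pm j}=d_{\pm j}c_{\pm j}+\eps^2\sum_lr_jG_{jl}r_l\,(c_l+c_{-l}),\qquad d_{\pm j}=d(|k_{\pm j}+\sigma|^2).
\]
We claim that $H+\fm$, with $\fm$ acting on slow $\phi$, is bounded below by a constant times the squared weights at $\lambda=0$.

Let $K$ denote constants independent of $\kappa$. By (H), $d'(s_\eps)\asymp\kappa\eps$ and $d''\asymp1$. Also $d=\hat d-O(\kappa^2\eps^2)$, where $\hat d\asymp(s-s_0)^2$ and $s_0=1+O(\eps^2)$. Outside the discs, the claim follows from (C2) when $\kappa$ is small. Inside them, (C1) bounds the quadratic form below by the sum over $j$ of
\begin{equation}\label{form}
d_j|c_j|^2+d_{-j}|c_{-j}|^2+K^{-1}\eps^2|c_j+c_{-j}|^2 .
\end{equation}

Suppose $|\sigma|>\sigma_0$. One of $|k_{\pm j}+\sigma|^2$ exceeds $s_\eps+\sigma_0^2$, so its $\hat d$ is at least $\kappa\eps^2/K$. Half of that term, together with the last term of~(\ref{form}), gives at least $\kappa\eps^2(|c_j|^2+|c_{-j}|^2)/K$. This absorbs the $O(\kappa^2\eps^2)$ terms and proves the claim there.

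Suppose $|\sigma|\le\sigma_0$. Taylor's formula gives
\[
d_j+d_{-j}\ge(\zeta_j^2+\kappa\eps|\sigma|^2)/K,\qquad |d_j-d_{-j}|\le K\kappa^{1/2}\eps|\zeta_j| .
\]
The form~(\ref{form}) is at least
\[
(d_j+d_{-j})(|y_j|^2+|\phi_j|^2)-2|d_j-d_{-j}||y_j||\phi_j|+4K^{-1}\eps^2|y_j|^2 .
\]
For small $\kappa$, the cross term is absorbed by the terms in $\zeta_j^2|\phi_j|^2$ and $\eps^2|y_j|^2$. The claim follows, and we now fix $\kappa$.

Since $\Re\lambda\ge0$, the operator $\lambda+H+\fm$ has a uniformly bounded inverse after division by the weights. This inverse couples only wavevectors $k_{\pm j}+\sigma$ with a common $\sigma$, so it is bounded in our operator norm.

\emph{Step 3: the fast entries.} Write $B=DN(U)=\eps B_1+\eps^2B_2+O(\eps^3)$. The operator $B_1$ exchanges $\cX_+$ and $\cX_-$, so $PB_1P=0$. The $(1-P)$ block of $\lambda+\cL$ has inverse $R+O(\eps)$. Eliminating it leaves the Schur complement
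\[
\lambda+h-\eps^2P(B_2+B_1RB_1)P+O(\eps^3).
\]
The $\eps^2$ term has bounded symbol and shifts wavevectors by sums $k_j+k_l$, with signed indices $j,l$. Its relative size is $O(\eps^{1/2})$ unless both the initial and the final wavevector satisfy $||\xi|^2-1|\le\eps^{1/2}$. The same is true of the $\eps^2$ term in $H$.

When both wavevectors satisfy this bound, the coefficient of $\eps^2$ agrees, up to $o(1)+O(|\lambda|)$, with the linearisation of $\psi\Gamma(-\nabla^2)[\psi^2]$ at $\psi=2\sum r_j\cos(k_j\cdot x)$. The zero shift then gives $\bar b(\arg\xi)$. A nonzero shift $k_j+k_l$ requires $\xi$ to be within $O(\eps^{1/4})$ of $-k_j$ or $-k_l$, because the two circles meet only there, with at most quadratic tangency. At these points we recover the linearisation of~(\ref{amp}). Thus the fast Schur complement equals the fast block of $\lambda+H$, up to relative size $o(1)$.

\emph{Step 4: the slow--fast entries.} The term $(\cL_0+\eps^2)E_0$ is exactly the slow column of $H$. The remainder is
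\[
Y=\cL E-(\cL_0+\eps^2)E_0=-(\eps^2+B)E_0+(\cL_0-B)E_1 .
\]
Omitting the cut-off, its symbol is smooth for $|\sigma|\le3\sigma_0$. The symbol and its first two derivatives are $O(\eps)$, with $\cX_-$ components $O(\eps^2)$. By~(\ref{hyp}), these bounds allow an extra factor $(1+n(k))^\tau$ in the sum over $k$. At $\sigma=0$ the symbol is $\cL W$, and by (\ref{WV}) and~(\ref{hyp}),
\[
\cL W\phi=O(\eps|\lambda||\phi|+m|\Pi\phi|).
\]
So $Y-\cL W$ has symbol $O(\eps|\sigma|)$, and $O(\eps^2|\sigma|)$ after applying $P$.

The weighted norm of $\phi$ controls $(|\lambda|^{1/2}+\eps^{1/2}|\sigma|)|\phi|+m^{1/2}|\Pi\phi|$. The weight of any fast amplitude is at least $\max(\eps,|\lambda|^{1/2})$. It follows that $\Theta Y$ has relative size $O(\eps^{1/2})$. The term $\lambda\Theta E=\lambda\Theta E_1$ has relative size $O(\eps)$. The upper right entry of~(\ref{block}) is treated in the same way, using adjoints.

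\emph{Step 5: the slow--slow entry.} We have $\lambda E'^*E=\lambda(1+O(\eps))$. The difference between $E'^*\cL E$ and the slow block of $H$ is
\[
\cS=E_1'^*(\cL_0+\eps^2)E_0+E'^*Y .
\]
By the bounds on the $\cX_-$ components, its symbols $\cS_k$ and their first two derivatives are bounded by numbers $L_k$ with
\[
\sum_k(1+n(k))^\tau e^{\rho n(k)}L_k=O(\eps^2).
\]

The reflection $x\to-x$ anticommutes with $E$ and $E'$, so $\cS_0$ is even in $\sigma$. Thus $\cS_0(\sigma)=\cS_0(0)+O(\eps^2|\sigma|^2)$. Here $\cS_0(0)$ is the mean of $\langle V,\cL W\rangle$. Its entries with at least one index in $\cN$ are $O(\eps|\lambda|)$, and on $\cN^\perp$ it equals $m+O(\eps^{2q+4})$. Hence $\cS_0-\fm$ has relative size $o(1)$.

For $k\ne0$, let $\sigma$ and $\sigma'=\sigma+k$ be the initial and final wavevectors. The value of $\cS_k$ at $\sigma=0$ is a coefficient of $E'^*\cL W$, and its value at $\sigma'=0$ is a coefficient of $(\cL^*V)^*E$. One of $|\sigma|,|\sigma'|$ is at least $|k|/2$. If it is $|\sigma'|$, we expand about $\sigma=0$ and use $1\le2|\sigma'|/|k|$ to obtain
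\[
|\phi'^*\cS_k(\sigma)\phi|\le L_k'|\phi'||\phi|
+\frac{2|\sigma'||\phi'|}{|k|}\big(L_k|\sigma||\phi|+L_k''|\Pi\phi|\big).
\]
Here $\sum e^{\rho n(k)}L_k'=O(\eps|\lambda|)$ and $\sum(1+n(k))^\tau e^{\rho n(k)}L_k''=O(m)$. In the other case we expand about $\sigma'=0$ and get the same bound with the roles exchanged. Since $|k|^{-1}\lesssim n(k)^\tau$, the sum over $k\ne0$ has relative size $O(\eps+(m/\eps)^{1/2})=o(1)$.

\emph{Conclusion.} The entries of~(\ref{block}) that couple the range of $1-P$ to fast amplitudes have relative size $O(1)$, and those that couple it to slow variables have relative size $o(1)$. Eliminating it therefore leaves $\lambda+H+\fm$, up to relative size $o(1)$. Step~2 and a Neumann series give a bounded inverse in the weighted norms.

The slow weight is at least a constant times $\eps^{q-1}\Lambda$, and the fast weights are at least $\eps$. Also $E-W\chi$ and $E'-V\chi$ have symbols $O(|\sigma|)$. This gives~(\ref{res}). The parity statement follows from the reflection symmetry, and the statement for $\cL^*$ follows by taking adjoints. \hfill$\square$

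\subsection{Existence}

We solve $\cF(U)=0$ and $\cL^*V(1-\Pi)=0$ together, starting from $\tilde U$ and $\tilde V$. Put
\[
\rho_n=1+2^{-n},\qquad \Delta_n=\Delta_0^{(6/5)^n},\qquad \Delta_0=\eps^{n_*-1}.
\]
Suppose that at step $n$ both residuals are at most $\Delta=\Delta_n$ in $|\cdot|_{\rho_n}$, as they are for $n=0$. Take $\lambda=\Delta^{1/2}$.

During the step we decrease $\rho$ a fixed number of times, ending at $\rho_{n+1}$. Each power of $n(k)$ then costs a power of $2^n$. We write $J$ for any factor $(2^n/\eps)^{n_1}$, with $n_1$ depending only on $q$ and $\tau$. Bounds in $\cX$ for solutions of the linear equation give bounds in $H^1$, through the equation itself, at the cost of such a factor.

For $\phi\in\cN$ we have $\cL W\phi=\partial_\phi\cF(U)=O(J\Delta)$, so Lemma~\ref{L} applies. Let $v=(\lambda+\cL)^{-1}\cF(U)$. Since $\cF(U)$ is even, both $\langle V,\cF(U)\rangle$ and the slow part of $v$ are odd, and have no $k=0$ coefficient. For $k\ne0$ we have $\Lambda^{-1}\le|k|^{-1}\lesssim n(k)^\tau$. Hence $\|v\|_\rho\le J\Delta$, and $U_+=U-v$ satisfies
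\[
\cF(U_+)=\lambda v+O(v^2)=O(J\Delta^{3/2}).
\]

Let $\cL_+,W_+$ correspond to $U_+$. For $\phi\in\cN$, put $g=\cL_+^*V\phi=O(J\Delta)$. For $\phi'\in\cN$, the mean of $\langle W_+\phi',g\rangle$ equals the mean of $\langle\partial_{\phi'}\cF(U_+),V\phi\rangle$, which is $O(J\Delta^{3/2})$. On $\cN^\perp$ we have $\Lambda\ge1$. So the right-hand side of the adjoint form of~(\ref{res}) is $O(J\Delta)$. Using $\Lambda\ge\lambda^{1/2}$, we find that $v'=(\lambda+\cL_+^*)^{-1}g$ satisfies $\|v'\|_\rho\le J\Delta^{3/4}$. Setting $V_+\phi=V\phi-v'$ gives
\[
\cL_+^*V_+\phi=\lambda v'=O(J\Delta^{5/4}).
\]

Choose $n_*$ so large that $J\le\Delta_n^{-1/20}$ for all $n$ and $\sum_n\Delta_n^{7/10}\le\frac12\eps^{2q+4}$, for small $\eps$. Then~(\ref{hyp}) holds at each use of the lemma, and the new residuals are at most $\Delta_{n+1}$. The iteration converges in $\|\cdot\|_1$ and preserves reality, parity and the rotational symmetry of $U$. The limit solves the PDE, which makes it smooth in $t$. No value of $\eps$ has been excluded.

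\subsection{Nonlinear stability}\label{sec:non}

Now fix $\eps$ and let constants depend on it. The residuals in~(\ref{hyp}) vanish, so Lemma~\ref{L} holds for every nonzero $\lambda$ in its rectangle. We regard $\cL$ as acting on functions of $(x,t)\in\R^3$, and norms below are taken over $\R^3$. The perturbation $v=u-U$ satisfies
\[
\cL v=N_U(v):=\tfrac12D^2N(U)[v,v]+N_3(v,v,v).
\]
Let $\vartheta(t)$ be a smooth cut-off, equal to $0$ for $t\le0$ and $1$ for $t\ge1$. By local existence, $\tilde v=\vartheta v$ solves $\cL\tilde v=N_U(\tilde v)+g_0$. Here $g_0$ is supported in $0\le t\le1$, and $\|g_0\|_{L^1\cap L^\infty}\lesssim\|v_0\|_{L^1\cap L^\infty}$.

We add a damping $\nu>0$ and obtain estimates that are uniform as $\nu\to0$. Decompose functions as $\int_{-1/4}^{1/4}e^{i\varpi t}g_\varpi\,d\varpi$, with $g_\varpi$ of period $4\pi$ in $t$. Lemma~\ref{L} with $\lambda=\nu+i\varpi$ shows that $T_\nu=(\nu+\cL)^{-1}$ is bounded on $L^2$ for $0<\nu\le\lambda_*$. It is \emph{causal}: it preserves vanishing for $t<0$. This holds at $\nu=\lambda_*$ by the energy estimate, and extends to all smaller $\nu>0$ through the local expansions $T_{\nu'}=\sum_n(\nu-\nu')^nT_\nu^{n+1}$.

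Consider decompositions $v=W\phi+w$, where $\phi(x,t)$ takes values in the complexification of $\cN$ and has Fourier support in $|\sigma|\le\sigma_0$, $|\varpi|\le\frac14$. Define
\[
\|v\|_{(\nu)}=\|v\|_\infty+\inf\Big(\big\|(\nu+|\varpi|+|\sigma|^2)^{1/2}\hat\phi\big\|_2+\|w\|_2\Big).
\]
For fixed $\nu$ this norm is equivalent to that of $L^2\cap L^\infty$. The embeddings $\dot H^{1/4}(\R)\subset L^4$ and $\dot H^{1/2}(\R^2)\subset L^4$ give
\begin{equation}\label{sob}
\|\phi\|_4\lesssim\big\||\varpi|^{1/4}|\sigma|^{1/2}\hat\phi\big\|_2\le\big\|(|\varpi|+|\sigma|^2)^{1/2}\hat\phi\big\|_2 .
\end{equation}
Since $\hat\phi$ has compact support, for a nearly optimal decomposition $\|v\|_{(\nu)}$ controls
\begin{itemize}
\item $v$ and $\phi$ in $L^4\cap L^\infty$;
\item $w$, $\nu^{1/2}\phi$ and every derivative of $\phi$ of positive order in $L^2\cap L^\infty$.
\end{itemize}

The linear estimate is
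\begin{equation}\label{lin}
\|T_\nu g\|_{(\nu)}\lesssim\|g\|_{L^{4/3}\cap L^\infty},\qquad 0<\nu\le1 .
\end{equation}
To prove it, note that $\langle V,g_\varpi\rangle$ is the temporal Fourier transform of $V\cdot g$ at frequency $\varpi$. Plancherel's theorem, (\ref{res}) and the dual of~(\ref{sob}) bound the infimum in the norm, once $W\Pi\phi\in L^2$ is moved into $w$. In particular $v=T_\nu g$ is bounded in $L^2+L^4$. Parabolic smoothing gives
\begin{equation}\label{smooth}
\|v(\cdot,t)\|_{L^\infty(\R^2)}\lesssim\|v\|_{(L^2+L^4)(\R^2\times[t-2,t])}+\|g\|_{L^\infty(\R^2\times[t-2,t])},
\end{equation}
which completes~(\ref{lin}).

We next estimate $N_U$ multilinearly. A product of three functions in $L^4\cap L^\infty$ lies in $L^{4/3}\cap L^\infty$. So does a product of two such functions if one of them is a remainder $w\in L^2$. The only other term is $D^2N(U)[W\phi,W\phi']$.

Let $\partial_a$ be the derivations corresponding to a basis of $\cN$. Differentiating $\cF(U)=0$ twice gives $\cL\,\partial_a\partial_bU=D^2N(U)[\partial_aU,\partial_bU]$. Therefore $w_*=\sum_{a,b}\phi_a\phi'_b\,\partial_a\partial_bU$, which lies in $L^2\cap L^\infty$, satisfies
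\[
(\nu+\cL)w_*=D^2N(U)[W\phi,W\phi']+g_* .
\]
Every term of $g_*$ contains a derivative of $\phi$ or $\phi'$, or a factor $\nu$. Hence $g_*\in L^{4/3}\cap L^\infty$, with a bilinear bound that is uniform in $\nu$. The image of the remaining term under $T_\nu$ is $w_*-T_\nu g_*$. We conclude that, in the unit ball,
\[
\|T_\nu(N_U(v)-N_U(v'))\|_{(\nu)}\lesssim(\|v\|_{(\nu)}+\|v'\|_{(\nu)})\,\|v-v'\|_{(\nu)}.
\]

For small $v_0$, the map $v\mapsto T_\nu(N_U(v)+g_0)$ is thus a contraction on a small ball of functions vanishing for $t<0$. Its fixed point $v_\nu$ solves the damped initial value problem, and $\|v_\nu\|_{L^4\cap L^\infty}\lesssim\|v_0\|_{L^1\cap L^\infty}$.

By Gronwall's inequality, $v_\nu\to\tilde v$ uniformly on compact intervals of the existence time of $\tilde v$. So $\tilde v$ is global and obeys the same bound. For $t\ge1$ it solves a homogeneous linear parabolic equation with bounded coefficients. Estimate~(\ref{smooth}) with $g=0$, and the finiteness of $\|\tilde v\|_4$, give $\|\tilde v(\cdot,t)\|_\infty\to0$. This proves Theorem~\ref{T1}. \hfill$\square$

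\subsection{Single-frequency forcing near $1:2$ resonance}\label{sec:res}

Take $f=F\cos t$, $Q_1=1$, $Q_2=-i$, $C=C_r+iC_i$, and
\[
\ell(s)=\tfrac\eta2(1+s^2),\qquad \Omega(s)=\tfrac12+D(s),\qquad D(s)=\Omega_1(s-1)+\delta(s-1)^2,
\]
where
\[
\Omega_1=\frac1{2+4\cosh a},\qquad a=\frac3{2q}.
\]
For small $\delta\ge0$, $\Omega$ is increasing on $s\ge0$ and lies strictly between $0$ and $1$ on $[0,4]$. At $\delta=0$, the distance from $1:2$ resonance is $1-\Omega(4)=2\Omega_1(\cosh a-1)$, which is about $3/(8q^2)$. The damping $\eta>0$ will be chosen small, after all the other coefficients.

\emph{Onset.} Put $F=4\eta F'$, with $F'$ near $1$. Removing the factor $e^{-\ell t}$ from the linear problem leaves a Mathieu equation. Its forcing terms oscillate, relative to the free motion, at frequencies $\pm1$ and $2\Omega\pm1$. If $|D|$ is bounded away from zero, a periodic near-identity change of variables removes them up to $O(F^2)$, uniformly in $s$. The growth rate is then $-\ell+O(\eta^2)<0$.

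For small $D$, the real parts of the Floquet exponents are those of $-\ell\pm\sqrt\Sigma$, where $\Sigma$ is analytic in $(D,F)$ and even in $F$. Averaging, with $A=Ze^{it/2}$, gives $\dot Z=(-\ell+iD)Z+\frac{iF}4\bar Z$, and so
\[
\Sigma=-D^2+F^2\big(\tfrac1{16}+O(|D|+F^2)\big).
\]
Growth is possible only for $s=1+\eta s'$ with $s'$ bounded. There the growth rate divided by $\eta$ converges uniformly to
\[
-1+\Re\sqrt{F'^2-\Omega_1^2s'^2},
\]
and it is analytic in $(s',F',\eta)$ near $(0,1,0)$. The implicit function theorem gives (H), with $F'=1+O(\eta)$ and $s'=O(\eta)$ at onset. The rescaling of the critical wavenumber tends to the identity as $\eta\to0$.

At onset, the averaged operator divided by $\eta$ tends to $Z\mapsto-Z+i\bar Z$. This is symmetric, with kernel $e^{i\pi/4}\R$. We may therefore normalise so that $e$ and $e^*$ both tend to $e_0=e^{i(t/2+\pi/4)}$.

\emph{The coupling function.} In the limit $\eta\to0$, the wave $e_0\psi$ drives the second-order response
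\[
-\frac{iQ_1e_0^2}{1-\Omega}[\psi^2]+\frac{iQ_2}{\Omega}[\psi^2],\qquad \Omega=\Omega(-\nabla^2).
\]
Substitute this in the nonlinearity and take the real part of the coefficient of $e_0$. We find, uniformly on $[0,4]$,
\[
\Gamma\to-C_r-\Im(Q_1Q_2)\Big(\frac1{1-\Omega}-\frac2\Omega\Big)=-C_r+\frac1{1-\Omega}-\frac2\Omega .
\]
The limit does not involve $C_i$. Set $\delta=0$ and $\cosh a'=1+\cosh a$. At $s=2+2\cos\theta$,
\[
1-\Omega=2\Omega_1(\cosh a-\cos\theta),\qquad \Omega=2\Omega_1(\cosh a'+\cos\theta).
\]
We use the Poisson kernel identity $\sinh a/(\cosh a-\cos\theta)=\sum_ne^{-|n|a}e^{in\theta}$. The coefficient $C_r$ shifts $b$ by a constant, so we can choose it to make the limit of $b$ a positive multiple of
\begin{equation}\label{poisson}
\sum_{n\in\Z}\big(e^{-2|n|a}-w_n\big)e^{2in\theta},\qquad
w_0=0,\qquad w_n=\frac{2\sinh a}{\sinh a'}\,e^{-2|n|a'}\quad(n\ne0).
\end{equation}
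Positive multiples do not affect (C1) or (C2), so we take $b$ to be~(\ref{poisson}). Since $\cosh a'\ge2$ and $a\le\frac38$,
\[
\sum_nw_n\le\tfrac2{\sqrt3}\big(\tfrac2{\sqrt3}-1\big)\sinh a<\tfrac a5,\qquad
\frac q3-\frac a{10}<\frac{b(0)}2<\frac q3+\frac1{16}.
\]

\emph{The criteria.} For $\theta_j=\pi j/q$ the matrix $G$ is circulant. For $0\le l<q$, its eigenvalues are
\[
q\,\frac{\cosh((q-2l)a)}{\sinh qa}-q\sum_{n\equiv l\ (\mathrm{mod}\ q)}w_n-\frac{b(0)}2
\ >\ \frac q{\sinh(3/2)}-\frac3{10}-\frac q3-\frac1{16}.
\]
The right-hand side is positive for $q\ge4$, because $1/\sinh(3/2)>0.469$. The eigenvalue with $l=0$ is the row sum, so (C1) holds with all $r_j$ equal to some $r>0$.

For (C2), note that $\bar b(0)=1+r^2b(0)/2$, and that summing over the directions keeps only the harmonics with $q\mid n$. The terms $-w_n$ contribute nonnegatively to $\bar b(\theta)-\bar b(0)$. The Poisson kernel contributes at least $-r^2q(\coth qa-\tanh qa)$. Thus
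\[
\frac{\bar b(\theta)-1}{r^2}\ge\frac{b(0)}2-\frac{2q}{\sinh3}>\frac q3-\frac a{10}-\frac q5>0 .
\]

Conditions (C1) and (C2) persist under small changes of $\delta$, $C_r$ and the directions. They then hold for small $\eta>0$, for any fixed $C_i$. Since $\gamma=-\eta/2<0$, they and (H) are open conditions on all the coefficients. This proves part (a) of Theorem~\ref{T2}, and part (b) for powers of two.

\subsection{Phase locking}\label{sec:lock}

It remains to arrange $m_0>0$ in case (S). The coefficients in~(\ref{lock}) are computed by the Lyapunov--Schmidt recursion. For each sub-multiset $S$ of the $2p-1$ factors of a monomial, with $2\le|S|\le2p-2$, it applies $\cL_0(s_S)^{-1}$. Here $s_S$ is the squared length of the sum of the wavevectors in $S$. The inverse acts on $\cX_+$ for even $|S|$ and on $\cX_-$ for odd $|S|$.

If $s_S=1$, then $S$ differs from a combination of polygons by a single vector. So $|S|\equiv\pm1\pmod p$, which forces $|S|=p\pm1$, an even number. Hence $s_S\ne1$ whenever $|S|$ is odd. After excluding finitely many small $\delta>0$, we have $\Omega(s_S)\notin\Z$ for even $|S|$ and $\Omega(s_S)\notin\Z+\frac12$ for odd $|S|$. As $\eta\to0$, $m_0$ then converges to the number $m_*$ obtained from the same recursion for the undamped, unforced equation, with $e=e^*=e_0$.

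This number is a polynomial in $(C_r,C_i)$ of degree at most $p-1$. Its terms of degree $p-1$ use only the cubic nonlinearity. For these terms, put $A=e_0\Psi$ and $\varkappa=iC$. The recursion is
\[
\Psi_S=\frac{\varkappa}{D(s_S)}\,[\Psi\bar\Psi\Psi]_S ,
\]
and the required coefficient is $\Im(\varkappa[\Psi\bar\Psi\Psi])$ at the full monomial. It is a sum, with positive multiplicities, over ordered ternary trees with $p-1$ internal vertices, in which each middle branch is conjugated. A tree contributes
\[
\Im\big(\varkappa^{n_+}\bar\varkappa^{\,n_-}\big)\prod D(s_S)^{-1}.
\]
Here $n_+$ and $n_-$ count the internal vertices under an even and an odd number of conjugations. The product runs over the $p-2$ internal vertices other than the root.

Since $\varkappa=-C_i+iC_r$ and $p$ is odd, the first factor has no term in $C_i^{p-1}$, and its coefficient of $C_rC_i^{p-2}$ is $-(n_+-n_-)$. Permuting the three branches at each vertex leaves the product unchanged. Averaging over these permutations replaces $n_+-n_-$ by $\sum3^{-\mathrm{depth}}$, summed over the internal vertices, and this is positive. As $m_0$ is a positive combination of the coefficients in~(\ref{lock}), we obtain
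\[
m_*=(\mathcal TC_r+\mathcal T')\,C_i^{p-2}+\text{lower powers of }C_i,\qquad
\mathcal T=-\sum_{\text{trees}}(\text{positive weight})\prod D(s_S)^{-1},
\]
with $\mathcal T'$ independent of $C$.

The sum $\mathcal T$ is a rational function of $\delta$. It is not identically zero, because
\[
\lim_{\delta\to\infty}\delta^{p-2}\mathcal T=-\sum_{\text{trees}}(\text{positive weight})\prod(s_S-1)^{-2}<0 .
\]
We now make the choices in order. Take a small $\delta>0$, outside the excluded set, with $\mathcal T\ne0$. Perturb $C_r$ if necessary so that $\mathcal TC_r+\mathcal T'\ne0$. Since $p-2$ is odd, a large $C_i$ of the right sign gives $m_*>0$, without changing the limit of $b$. Finally take $\eta$ small. Then (H) and (C1)--(C3) all hold, and they persist for nearby coefficients. This proves Theorem~\ref{T2}. \hfill$\square$

\section{Discussion}

We have shown that the $1:2$ resonance mechanism produces true quasipatterns, and that they are stable solutions of the PDE on the plane. Close to a subharmonic onset, the cubic amplitude equations are a rigorous guide, provided that waves in all directions are tested and, where the wavevectors satisfy relations, the phases lock. The small divisors cause no gaps in the branch because they all come from long-wave phase modes, which relax diffusively in a stable pattern.

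The calculation also relates the number of waves to the detuning. For small $a$ and general $y=qa$ in a compact subset of $(0,\infty)$, the two lower bounds of Section~\ref{sec:res} become
\[
q\Big(\frac1{\sinh y}-\frac1{2y}\Big)-O(1),\qquad q\Big(\frac1{2y}-\frac2{\sinh2y}\Big)-O(1).
\]
Both brackets are positive for $\frac32\le y\le2$. So a single equation, with detuning about $a^2/6$ and weak enough damping, has a stable quasipattern for every $q$ between $3/(2a)$ and $2/a$, on a common interval of $F$. Arbitrarily many stable quasipatterns with different numbers of waves can therefore coexist, as the picture of turbulent crystals~\cite{NP} suggests.

The results have limits. We give no quantitative bound on the interval of $F$ or on the size of the allowed perturbations, and the perturbations must be integrable. Our coefficients differ from those simulated in~\cite{RS07,RS09}: the resonance is broadened by detuning rather than by damping, and the quadratic terms are not Hamiltonian. For orders such as 18, 24 and 30 we obtain stable patterns with directions arbitrarily close to equal spacing, but exact symmetry would require control of several locking coefficients at once. Finally, the second mechanism of~\cite{RS07} involves a harmonic response, whose quadratic resonances are not covered by (H).

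\end{document}
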